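\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nex}{n_{\rm ex}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf An open set of equivariant diffeomorphisms\\ obeying the multiray arcsine law}
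\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Among the diffeomorphisms of a closed manifold which commute with a certain finite group, we construct a $C^3$-open set in which every map obeys the multiray generalized arcsine law, jointly with the Darling--Kac law. Each of these maps has an infinite ergodic invariant measure describing Lebesgue almost every orbit in a trapping region. No indifferent fixed point or vanishing Lyapunov exponent is imposed. The index of the limit law is the Kesten exponent of two matrices built from transverse Lyapunov exponents.
\end{abstract}

\section{Introduction}

L\'evy \cite{Le} found that the fraction of $[0,t]$ during which a Brownian motion is positive has distribution function $\frac2\pi\arcsin\sqrt y$. Lamperti \cite{La} determined the possible limits of such fractions for processes which regenerate when they change sides. The versions for $d$ rays, due to Barlow--Pitman--Yor \cite{BPY}, are the laws of
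\begin{align}\label{star}
 \frac{(\xi_1,\dots,\xi_d)}{\xi_1+\dots+\xi_d},\tag{$*$}
\end{align}
where the $\xi_i$ are independent, positive and $\alpha$-stable.

These laws also govern deterministic systems with an infinite invariant measure. This was proved for two rays by Thaler \cite{T02}, Thaler--Zweim\"uller \cite{TZ} and Zweim\"uller \cite{Z07}, and for any number of rays by Sera--Yano \cite{SY}. Sera \cite{S} gave a functional version, and Coates--Melbourne--Talebi \cite{CMT} used these results to describe empirical measures. For such systems the arcsine law takes the place of Birkhoff's theorem. One would like to know whether it can survive a perturbation of the system. In the basic example it does not.

\begin{Ex}[perturbations of Boole's transformation]
Let $T_ax=ax-x^{-1}$ on $\bR$. For $a=1$ the occupation ratio of $(0,\infty)$ obeys the arcsine law \cite{T02}. For $0<a<1$ there is an ergodic invariant Cauchy distribution, and the ratio tends to $1/2$ almost everywhere. For $a>1$ almost every orbit escapes.
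\end{Ex}

As far as we know, all earlier smooth examples on compact manifolds rest on an exact coincidence of this kind, such as a multiplier equal to one or a vanishing Lyapunov exponent. For the latter see \cite{CYZ,BC} and, for random maps, \cite{HY}. The non-statistical maps of Coates--Luzzatto \cite{CL} withstand perturbations supported away from their fixed points and discontinuity, but do not form an open set. Takens \cite{Ta08} asked for persistent classes of systems with divergent time averages, and Barrientos--Chavez \cite{BC} proposed arcsine laws as a route to them. When there are symmetries or invariant hypersurfaces, attracting heteroclinic cycles such as Bowen's eye \cite{Ta94} do give persistent divergence, but the orbits they attract are not recurrent.

We show that, in this same category, infinite ergodic theory and the exact law (\ref{star}) hold on an \emph{open set} of diffeomorphisms. The following example shows the mechanism.

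\begin{Ex}[a fluid polling system]\label{ex:fluid}
A server visits three queues in turn and empties each at unit rate. The other two queues meanwhile fill at a small rate $b$, except at the third station, where a fair coin selects the filling rate $B_-=b$ or $B_+=\rho/(2b)$. A cycle which starts with loads $(v_1,v_2,0)$ has service times
\[
 t_1=v_1,\qquad t_2=v_2+bv_1,\qquad t_3=b(t_1+t_2),
\]
and ends with loads $(M^0_\pm v,0)$, where $M^0_\pm v=(bt_2+B_\pm t_3,\,B_\pm t_3)$. So the total load is either multiplied by about $\rho$ or nearly removed. It reaches size $t$ before a removal with probability about $t^{-\log2/\log\rho}$. For $\rho>2$ this tail has infinite mean, and this is an open condition.
\end{Ex}

In our diffeomorphisms the loads are the logarithmic distances to three invariant hypersurfaces, and a solenoid supplies the coin.

Several ingredients come from earlier work. MacPhee--Menshikov--Petritis--Popov \cite{M1,M2} discovered that polling systems with random parameters can be null recurrent on open sets of parameters. Vatutin \cite{V} studied the tails of their busy periods by means of random matrices. A related mechanism, which needs exact relations between critical and fixed points, is the critical intermittency of random interval maps \cite{AGH,HK}. Robust cycles between chaotic sets go back to \cite{DF}. We use Kesten's theorem \cite{K}, Goldie's way of writing a tail constant \cite{G}, standard pairs and contraction on average \cite{BV,D00,D04}, and the double Laplace transform as in \cite{BPY,SY}.

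The main difficulty is that a perturbed map is not a skew product. Its coin depends on the loads and on the whole past, and we have no uniformly hyperbolic first return map. We prove that the coin nevertheless acquires a limiting bias at a polynomial rate (Lemma \ref{lem:lane}). This allows the Laplace transform of the fluid model to serve as a corrector for the true system.

Section \ref{sec:main} states the theorem and defines the open set. Section \ref{sec:pairs} represents the dynamics by a Markov chain of curves. Section \ref{sec:rec} compares one cycle of this chain with the fluid model, and Section \ref{sec:erg} proves an ergodic theorem for the cycles. The limit theorem is proved in Section \ref{sec:pf}.

\section{Main results}\label{sec:main}

\subsection{Notation}

Fix an integer $d\ge1$ and let
\[
 M=S^3\times(\bR/40\bZ)\times(\bR/d\bZ)\times(\bR/2\bZ)^3 .
\]
Fix an unknotted solid torus in $S^3$, with standard coordinates $\theta\in\bR/\bZ$ and $w\in\mathbb C$, $|w|\le1$. The remaining coordinates of $M$ are $s$, $r$ and $x=(x_1,x_2,x_3)$. Let $\iota$ be the translation $r\mapsto r+1$. Let $G\cong\bZ_d\times\bZ_2^3$ be generated by $\iota$ and the reflections $x_i\mapsto-x_i$. We write $\cD$ for the space of $C^3$ diffeomorphisms of $M$ which commute with $\iota$ and preserve each hypersurface $\{x_i=0\}$, with the $C^3$ topology. Set
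\[
 X=\{(\theta,w,s,r,x)\;;\;0<x_1,x_2,x_3\le e^{-1}\},\qquad
 A_i=X\cap\{i-\tfrac12\le r<i+\tfrac12\}
\]
for $i=1,\dots,d$. For a map $T:X\to X$ and a function $\varphi$ on $X$, put
\[
 S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ T^k,\qquad S_n=(S_n1_{A_1},\dots,S_n1_{A_d}).
\]
The symbol $\Longrightarrow$ means convergence in distribution under every probability measure on $X$ which is absolutely continuous with respect to Lebesgue measure. For a nonnegative vector $v$, we write $|v|$ for the sum of its coordinates.

\subsection{The limit distributions}

For $\alpha\in(0,1)$, let $\xi=(\xi_1,\dots,\xi_d)$ have independent coordinates with $\bE[e^{-\lambda\xi_i}]=e^{-\lambda^\alpha/d}$, and let $\zeta=\xi/|\xi|$. This is the variable $\zeta_{\alpha,\beta}$ of \cite{SY} with $\beta=(1/d,\dots,1/d)$, and $|\xi|^{-\alpha}$ has a Mittag-Leffler law. For $q_1,\dots,q_d>0$ and $\lambda\ge0$,
\begin{align}\label{eq:BPY}
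 \int_0^\infty\bE\Big[\exp\Big(-u\sum_iq_i\zeta_i-\lambda u^\alpha|\xi|^{-\alpha}\Big)\Big]du
 =\frac{d^{-1}\sum_iq_i^{\alpha-1}}{\lambda+d^{-1}\sum_iq_i^\alpha}.
\end{align}
To check this, substitute $u=y|\xi|$ and differentiate the Laplace transform of $\xi$.

\subsection{The limit theorem}

\begin{Thm}[robust arcsine and Darling--Kac laws]\label{thm:main}
Let $0<\alpha_1<\alpha_2<1$. There is an open set $\cU\subset\cD$, containing $C^\infty$ diffeomorphisms which commute with $G$, with the following property. Every $T\in\cU$ maps $X$ into itself, and has an index $\alpha\in(\alpha_1,\alpha_2)$ and an infinite, conservative, ergodic, invariant Radon measure $\mu$ on $X$ such that:
\begin{enumerate}
\item[\rm(i)] At Lebesgue almost every point of $X$, $S_n\varphi/S_n\psi\to\mu(\varphi)/\mu(\psi)$ for all $\varphi,\psi\in C_c(X)$ with $\mu(\psi)>0$.
\item[\rm(ii)] For every $\varphi\in C_c(X)$,
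\[
 \Big(\frac{S_n}{n},\ \frac{S_n\varphi}{n^\alpha}\Big)\Longrightarrow
 \big(\zeta,\ \mu(\varphi)|\xi|^{-\alpha}\big),\quad\text{as $n\to\infty$}.
\]
\item[\rm(iii)] If $d\ge2$, the empirical measures diverge at Lebesgue almost every point of $X$.
\end{enumerate}
\end{Thm}

A diffeomorphism commuting with $G$ preserves $\{x_i=0\}\cup\{x_i=1\}$, and preserving each of the two components is then an open condition. Hence:

\begin{Cor}
The conclusions of Theorem \ref{thm:main} hold on a non-empty open subset of the space of $G$-equivariant $C^3$ diffeomorphisms of $M$.
\end{Cor}

\begin{Rem}
By merging rays one obtains $\zeta_{\alpha,\beta}$ for every rational $\beta$. For $d=1$ no symmetry is assumed, so an infinite measure and the Darling--Kac law are robust among all diffeomorphisms preserving the three hypersurfaces. The hypersurfaces are essential to the proof. We do not obtain an open subset of the unconstrained group ${\rm Diff}^3(M)$.
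\end{Rem}

\subsection{Construction of the open set}\label{subsec:model}

On $X$ put $u_i=-\log x_i\ge1$ and $z=(s,r,u)$. We call $s$ the \emph{server}, the point $s=0$ \emph{home}, and the point $s=10j$ \emph{gate} $j$, for $j=1,2,3$. Fix $\alpha_0\in(\alpha_1,\alpha_2)$, let $\rho=2^{1/\alpha_0}$, and let $b,\eta>0$ be small. Choose the following smooth functions.
\begin{itemize}
\item $g:\bR/40\bZ\to[-2,2]$, with $g(s)=-s$ on $[-1,1]$, $g>0$ on $[-2,0)$, and $g=1$ outside $(-2,2)$.
\item A partition of unity $e_0(s),\dots,e_3(s)$, with $e_j=1$ for $|s-10j|\le4$ and $e_j=0$ at distance at least $6$ from $10j$.
\item Non-decreasing $\chi_1,\chi_2$ on $\bR$, with $\chi_1=0$ on $(-\infty,3]$, $\chi_1=1$ on $[4,\infty)$, $\chi_2(u)=u-2$ for $u\le2.5$, and $\chi_2=1$ on $[3,\infty)$.
\item Even functions $o_1,o_2:\bR/\bZ\to[0,1]$, equal to $1$ at $1/2$ and at $\pm1/8$ respectively, and supported within $1/100$ of these points.
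\item A $1$-periodic $B(r)\ge b$, equal to $B_-=b$ on $[-0.4,-0.1]$ and to $B_+=\rho/(2b)$ on $[0.1,0.4]$.
\end{itemize}
For fixed $\theta$, let $F_\theta$ be the time-one map of
\begin{align}
 \dot s&=1+(1-o_1(\theta))(g(s)-1)+\sum_{j=1}^3\chi_1(u_j)(g(s-10j)-1),\notag\\
 \dot r&=-(1-e_3)\sin2\pi r+e_3\sin4\pi r
   +\Big(\frac1{10}+2e_0\prod_{i=1}^2(1-\chi_1(u_i))\Big)\sin2\pi\theta,\label{eq:r}\\
 \dot u_i&=\sum_{j=0}^3e_j\,a_{ji},\qquad i=1,2,3,\notag
\end{align}
where
\[
 a_{0i}=2o_2(\theta)-\chi_2(u_i),\quad a_{ii}=-(1+\eta\cos2\pi\theta)\chi_2(u_i),\quad a_{31}=a_{32}=B(r),
\]
and $a_{ji}=b$ otherwise. Thus gate $j$ holds the server until $u_j$ is small. At gate $3$ the variable $r$ chooses between two filling rates. The term containing $e_0$ in (\ref{eq:r}) allows a change of ray when the loads are small. The field points inward at $u_i=1$, and in the coordinates $x$ it is smooth up to $x_i=0$.

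Let $z_*=(0,0,(2,2,2))$. Choose a smooth non-decreasing $\chi_3$, equal to $0$ on $[0,1/100]$ and to $1$ on $[1/50,\infty)$. On the Euclidean ball of radius $1/50$ about $z_*$, set
\[
 Q(z)=z_*+\chi_3(\|z-z_*\|)(z-z_*).
\]
Define $Q$ likewise about each $\iota^iz_*$, and let it be the identity elsewhere. For a large multiple $N$ of $8$, define on the closure $\overline X$ the non-invertible map
\[
 T_0(\theta,w,z)=\big(N\theta,\ \tfrac12e^{2\pi\sqrt{-1}\theta},\ QF_\theta(z)\big).
\]
We let $\cU$ consist of the $T\in\cD$ whose restriction to $\overline X$ is sufficiently $C^3$-close to $T_0$. The parameters are chosen in the order $b$, $\eta$, $N$, $\cU$.

\begin{Lem}
The set $\cU$ contains $C^\infty$ diffeomorphisms commuting with $G$.
\end{Lem}

\begin{proof}
For small $t>0$ and $k\in\bZ$, add $te^{2\pi\sqrt{-1}k\theta}w$ to the second component of $T_0$. The first two components then form a solenoid embedding with unknotted image. For a suitable $k$, the images of a longitude and of the core are unlinked, and the embedding extends to a diffeomorphism of $S^3$.

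The vector field depends on $\theta$ only through $\sin2\pi\theta$, $\cos2\pi\theta$, $o_1$ and $o_2$. Extend these four functions smoothly to $S^3$. Extend the field in $x$ by reflection, cutting it off equivariantly outside $[-e^{-1},e^{-1}]^3$. Finally, replace $\chi_3$ by $t+(1-t)\chi_3$, which makes $Q$ a diffeomorphism, and extend $Q$ by reflection. The resulting skew product over $S^3$ commutes with $G$, and tends to $T_0$ on $\overline X$ as $t\to0$.
\end{proof}

For $T\in\cU$ we have $x_i\circ T=x_ie^{-a_i}$, where $a=(a_1,a_2,a_3)$ is $C^2$-close on $\overline X$ to the corresponding function for $T_0$. So $T(X)\subset X$ and $u\circ T=u+a$.

The hypersurface $\{\theta=0\}$ is forward invariant under $T_0$. It is normally expanded by $N$, while the derivatives of $QF_\theta$ do not depend on $N$. For large $N$, the graph transform \cite{HPS}, applied by pulling graphs back, gives a unique $C^3$-small forward $T$-invariant graph $\theta=\theta_T(w,s,r,x)$. By uniqueness it is $\iota$-invariant. Replacing $\theta$ by $\theta-\theta_T$, we may assume that \emph{$T$ maps $\{\theta=0\}$ into itself}.

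Below, $C$ and $c$ are positive constants which may depend on $b,\eta,N$. Up to and including Corollary \ref{cor:tame} they do not depend on $T$, and the arguments apply to $T_0$ as well. We write $\eps_T$ for positive quantities which tend to $0$ as $T\to T_0$.

\section{A Markov chain of standard pairs}\label{sec:pairs}

Put $y=(w,s,r)$ and $\eps=C_0/N$, where $C_0$ is large and independent of $N$. Constants in $O(\eps)$ are also independent of $N$. A \emph{standard pair} $\Gamma=(\gamma,\varrho)$ consists of a $C^2$ map $\gamma=(y,x)$ on $[0,1]$ with graph in $\overline X$, and a positive $C^1$ probability density $\varrho$ on $[0,1]$, such that
\begin{gather*}
 |y'|\le\eps,\qquad |x_i'|\le\eps x_i,\qquad |(\log\varrho)'|\le\eps,\\
 |y''|\le1,\qquad |x_i''|\le x_i,\qquad \Lip(\gamma'')\le1,\qquad \Lip((\log\varrho)')\le1 .
\end{gather*}
The standard pairs form a compact set in the $C^2\times C^1$ topology. We also regard $\Gamma$ as a probability measure on its graph. It is \emph{interior} if the graph lies in $X$. Its \emph{position} is the value of $z=(s,r,u)$ at $\theta=0$.

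The lifted $\theta$-component of $T(\theta,\gamma(\theta))$ maps $[0,1]$ onto $[0,N]$. Let $\psi_0,\dots,\psi_{N-1}$ be its inverse branches on $[0,1]$, and let $T_2$ be the $(y,x)$-component of $T$. For each \emph{digit} $j$, define the child $\Gamma^j$ and its weight $p_j$ by
\begin{align}\label{eq:child}
 \gamma^j=T_2(\psi_j,\gamma\circ\psi_j),\qquad p_j\varrho^j=(\varrho\circ\psi_j)\psi_j'.
\end{align}
Then $u^j=u\circ\psi_j+a(\psi_j,\gamma\circ\psi_j)$. On differentiating $\gamma^j$, $u^j$ and $\log\varrho^j$, every term contains either the factor $\psi_j'\le2/N$ or a higher derivative of $\psi_j$, which is at most $\eps_T$. So the children are standard pairs. Also $p_j\ge1/(2N)$ and $T_*\Gamma=\sum_jp_j\Gamma^j$.

This defines a Markov chain $(\Gamma_n)$. A point $\omega$ with law $\Gamma_0$ determines the digits. Given the $\sigma$-field $\cF_n$ of the first $n$ digits, $T^n\omega$ has law $\Gamma_n$. When the next digit is $j$, the positions satisfy
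\begin{align}\label{eq:pseudo}
 z_{n+1}=QF_{j/N}(z_n)+O(\eps).
\end{align}

The long waits take place in the four \emph{zones}
\begin{align*}
 Z_j&=\{|s-10j|\le\tfrac12,\ \dist(r,\bZ)\le\tfrac1{10},\ u_j\ge6\},\quad j=1,2,\\
 Z_3^\pm&=\{|s-30|\le\tfrac12,\ \dist(r,\bZ\pm\tfrac14)\le\tfrac1{20},\ u_3\ge6\}.
\end{align*}
We say that a pair is in a zone if its position is. Fix a small $\delta>0$, independent of $N$, with the following two properties.
\begin{itemize}
\item Within $2\delta$ of a component of a zone, the $y$-component of $T_0$ is independent of $x$ and contracts $y$ by a factor at most $e^{-1}$. There the served load $u_j$ changes by $-1-\eta\cos2\pi\theta$ and the other two change by $b$ or $B_\pm$.
\item $QF_\theta(z)=z_*$ if $|\theta|\le\delta$ and $z$ is within $3\delta$ of $z_*$.
\end{itemize}
During a stay in a zone, each $u_i$ is monotone with speed at least $b/2$. Hence
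\begin{align}\label{eq:sumx}
 \sum_{n\text{ in the stay}}\|x(\Gamma_n)\|\le C .
\end{align}

For two pairs $\Gamma,\tilde\Gamma$, let $D_y,D_x,D_u$ be the supremum distances between the corresponding components, using lifts of the circle coordinates. Put $D=D_y+D_u$ and
\[
 D_*=\|\gamma'-\tilde\gamma'\|+\|\gamma''-\tilde\gamma''\|+\|(\log\varrho)'-(\log\tilde\varrho)'\|.
\]
A superscript $j$ on a distance refers to the children $\Gamma^j,\tilde\Gamma^j$.

\begin{Lem}\label{lem:comp}
{\rm(a)} We always have $D_y^j+D_x^j\le C(D_y+D_x)$ and
\[
 D_*^j\le\tfrac12D_*+C(D_y+D_x),\qquad|\log(p_j/\tilde p_j)|\le C(D_*+D_y+D_x).
\]
For interior pairs, $D^j\le CD$.

{\rm(b)} If both positions are within $\delta$ of the same component of a zone, then $D_y^j\le\frac12D_y+\eps_TD_x$. For interior pairs we then also have
\[
 \|(u^j-\tilde u^j)-(u-\tilde u)\circ\psi_j\|\le\eps_T(D_y+D_x),
\]
and $D^j\le(1+\|x\|)D$ provided $D\le\delta$.

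{\rm(c)} If both positions are within $2\delta$ of $z_*$, then $D^0\le\eps_TD$.
\end{Lem}

\begin{proof}
The $\theta$-component of $T$ is $C^3$-close to $N\theta$. So $\|\psi_j-\tilde\psi_j\|\le\eps_T(D_y+D_x)$, and the first two derivatives of $\psi_j-\tilde\psi_j$ are at most $\eps_T(D_y+D_x+D_*)$. Also $\|\log\varrho-\log\tilde\varrho\|\le D_*$ and $D_x\le D_u$. Now subtract the formulas (\ref{eq:child}) for the two pairs, and their derivatives. In the differentiated formulas, $D_*$ occurs only with a factor $O(1/N)$ or $\eps_T$. This gives (a). Parts (b) and (c) follow by the same subtraction from the two properties defining $\delta$. For the last claim in (b), use $D_x\le2\|x\|D_u$.
\end{proof}

Let $\cS$ be the set of interior pairs with $s\in[32.5,34]$ and $u_3\le6$. For $\Gamma\in\cS$, let $v=(u_1,u_2)$ be the first two loads at its position. The sets $\cS\cap\{|v|\le L\}$ are compact.

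For $\Gamma_0\in\cS$, lift $s$ so that $s_0\in[-7.5,-6]$. Let $\tau$ be the first time at which $s_n$ exceeds an independent threshold, uniform on $[32.5,32.8]$. The only purpose of the random threshold is to make the law of $\Gamma_\tau$ continuous in $\Gamma_0$. We call the times $0\le n<\tau$ a \emph{cycle}, and write $\nex$ for the number of them spent outside the zones.

\begin{Lem}\label{lem:itin}
From every interior pair the chain almost surely reaches $\cS$. If $\Gamma_0\in\cS$, then $\Gamma_\tau\in\cS$. At each gate $j$, the cycle makes at most one stay in a zone. This stay lies in one component and ends when $u_j$ drops below $6$. Moreover,
\[
 \bP[\nex>n]\le Ce^{-cn},
\]
and the same bound holds for the remainder of a cycle started in $Z_2$.
\end{Lem}

\begin{proof}
We use (\ref{eq:pseudo}). At distance more than $2$ from home and the gates, the server has speed $1$. From $s\in[-7.5,3]$, twelve digits $N/2$ carry it past $s=3$.

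While $s-10j\in[-4,3]$, the load $u_j$ decreases by a definite amount at each step until it is below $2.6$, and then stays below $2.6$. From then on the server has speed $1$. So every gate is eventually passed. Once $u_j<6$, this takes boundedly many more steps, none of them in a zone.

While $u_j\ge6$ we have $\dot s=g(s-10j)$. A server arriving from the left therefore enters $|s-10j|\le1/2$ in bounded time and remains there. In particular $u_3<6$ when it passes gate $3$. The equation for $r$ at a gate is
\[
 \dot r=-\sin2\pi r+\tfrac1{10}\sin2\pi\theta\quad\text{or}\quad\dot r=\sin4\pi r+\tfrac1{10}\sin2\pi\theta .
\]
For every $\theta$, it maps the arcs defining the zones strictly into themselves. For $\theta=1/4$ and $\theta=3/4$, all sinks are inside these arcs and the two sets of sources are disjoint. So from every $r$, a word of bounded length consisting only of $N/4$ or only of $3N/4$ leads into an arc.

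Any word of length $l$ has conditional probability at least $(2N)^{-l}$. The lemma follows.
\end{proof}

\begin{Lem}\label{lem:access}
For $\Gamma\in\cS$ with $|v|\le L$, some word of length at most $C(L)$ leads within $\delta$ of $z_*$ before the cycle ends. Also, $\bP[|v(\Gamma_\tau)|>L']>0$ for every $L'$.
\end{Lem}

\begin{proof}
Repeating the digit $0$ brings $(s,u)$ within $O(\eps)$ of $(0,(2,2,2))$. If $r$ is then within $1/20$ of a half-integer, repeat a digit $j$ near $0$ with $2.1\sin(2\pi j/N)\approx1/2$. This brings $r$ near $\bZ+1/12$. Further digits $0$ lead near some $\iota^iz_*$.

At $z_*$ we have $\dot r=0$ for $\theta=0$, whereas $\dot r\ge1.1$ along the whole trajectory for $\theta=1/4$. So for some $\theta\in(0,1/4)$, the point $F_\theta(z_*)$ has $s=0$ and $r=1$. The nearest digit, followed by digits $0$, takes us from $\iota^iz_*$ to $\iota^{i+1}z_*$. This proves the first claim.

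Repeating $N/8$ at home makes all loads as large as we like. The subsequent wait at gate $2$ then makes $u_1$ large at the end of the cycle.
\end{proof}

\section{An asymptotic recursion for the cycles}\label{sec:rec}

\subsection{Waiting times and branching probabilities}

\begin{Lem}\label{lem:lln}
For each zone $Z$ there is a vector $\bar a^Z\in\bR^3$, with coordinates within $2\eta$ of the rates of Example \ref{ex:fluid}, such that the following holds. If an interior pair $\Gamma_0\in Z$ has served load $R$ and the chain leaves $Z$ at time $n_*$, then
\[
 \bE\|u(\Gamma_{n_*})-u(\Gamma_0)-n_*\bar a^Z\|\le C\sqrt R .
\]
\end{Lem}

\begin{proof}
The pairs with $x\equiv0$ in a component of $Z$ form a compact set which the chain never leaves. Let $P_0$ be the transition operator on this set. By Lemma \ref{lem:comp}, for small $c$ each child map contracts the metric $D_y+cD_*$ by $3/4$, and each $\log p_j$ is Lipschitz. So, uniformly over words, the logarithm of the probability of a word is a Lipschitz function of the initial pair. It follows that
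\begin{align*}
 \Lip(P_0^n\phi)&\le(3/4)^n\Lip(\phi)+C\osc\phi,\\
 \osc(P_0^n\phi)&\le(1-c)\osc\phi+C(3/4)^n\Lip(\phi).
\end{align*}
Take $\phi(\Gamma)=\int a\,d\Gamma$. The first inequality bounds $\Lip(P_0^n\phi)$. The second, applied to blocks of length about $\sqrt n$, gives $\osc(P_0^n\phi)\le Ce^{-c\sqrt n}$. The first then gives a bound of the same form for $\Lip(P_0^n\phi)$. So $P_0^n\phi$ tends to a constant $\bar a^Z$, and
\[
 f=\sum_{n\ge0}(P_0^n\phi-\bar a^Z)
\]
is Lipschitz and satisfies $P_0f-f=\bar a^Z-\phi$. By the symmetry $\iota$, the constant is the same for all components.

For an interior pair $\Gamma$, let $\hat\Gamma$ be obtained by setting $x=0$. Between these two pairs, $D_y=0$ and $D_x+D_*\le C\|x\|$. Therefore
\[
 \int u\,d\Gamma_n+f(\hat\Gamma_n)-n\bar a^Z,\qquad n\le n_*,
\]
has bounded increments with conditional means $O(\|x(\Gamma_n)\|)$. By (\ref{eq:sumx}), it is within $C$ of a martingale with bounded increments. Since $n_*\le2R$, the claim follows.
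\end{proof}

For an interior pair $\Gamma\in Z_2$, let $H_\pm(\Gamma)$ be the probability of entering $Z_3^\pm$ before passing gate $3$.

\begin{Lem}\label{lem:lane}
There are $\kappa>0$, independent of $T$, and $p_\pm=p_\pm(T)$ with $p_++p_-=1$, such that $|H_\pm(\Gamma)-p_\pm|\le CR^{-\kappa}$ whenever $\min_iu_i\ge R$. Moreover, $p_\pm(T)\to1/2$ as $T\to T_0$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:itin}, $1-H_+-H_-\le Ce^{-cR}$. So it suffices to treat $H=H_+$, and by symmetry we may fix one component of $Z_2$. For a large even $m$ and $l\ge m$, let $\Omega(l)$ be the set of interior pairs in this component with $u_1,u_3\ge m$ and $u_2\ge l$. Call two pairs \emph{close} if
\[
 D_y+D_*+\|u_2-\tilde u_2\|\le h:=2^{-m/4}.
\]

\emph{Step 1. Close pairs in $\Omega(m)$ satisfy $|H(\Gamma)-H(\tilde\Gamma)|\le Ce^{-cm}$.}

Feed both chains the same digits. As long as $\Gamma_n\in Z_2$ and $\|u_2-\tilde u_2\|\le2h$, we have $D_x\le Ch(e^{-cn}+\|x_2\|)$ at time $n$. By (\ref{eq:sumx}) and Lemma \ref{lem:comp}, the sum of $D_x+D_y+D_*$ over these times is at most $Ch$, and $\|u_2-\tilde u_2\|\le h+C\eps_Th<2h$. By induction, these bounds hold throughout the stay. During the next $k$ steps, $D_x+D_y+D_*\le C^kh$. So the chains can be coupled to have the same digits up to that time, except with probability $C^kh$.

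Take $k=\lfloor c_1m\rfloor$ with $c_1$ small. During these $k$ steps, $u_3$ and $\tilde u_3$ remain large. Except with probability $Ce^{-ck}$, the first chain enters some $Z_3^\pm$ within $k-1$ steps. One step later its position is a definite distance inside that zone, so the second chain is in the zone too.

\emph{Step 2. If $\Gamma,\tilde\Gamma\in\Omega(l+4m)$ and $|u_2-\tilde u_2|\le2$, then they have close descendants in some generation at most $2m$.}

All descendants of these generations lie in $\Omega(l)$. The digits $0$ and $N/2$ lower $u_2$ by $1+\eta+O(\eps)$ and $1-\eta+O(\eps)$, respectively, and $\eps\ll\eta$. Feeding one of these digits to each chain boundedly many times, we may assume $|u_2-\tilde u_2|\le3\eta/2$.

The lifted images of the two curves under $T^m$ are graphs over $[0,N^m]$. Let $U,\tilde U$ be their $u_2$-components, and set
\[
 \Delta(t)=U(t)-\tilde U(t+N^m/2),\qquad0\le t\le N^m/2 .
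\]
The two points compared here have first digits $j$ and $j+N/2$, and their other $m-1$ digits agree. By Lemma \ref{lem:comp}(b), the last $m-1$ steps change the difference by at most $C\eps_T$. Thus
\[
 \Delta(t)=u_2-\tilde u_2-2\eta\cos(2\pi j/N)+O(\eps).
\]
Hence $\Delta(0)<0<\Delta(N^m/2)$, and the continuous function $\Delta$ has a zero.

Take the two descendants at this zero. Along their histories $D_x\le Ce^{-m}$, so at the end $D_y+D_*\le Cm2^{-m}$. Apply Lemma \ref{lem:comp}(b) to the last $m/2$ steps. Up to $C2^{-m/2}$, the final function $u_2-\tilde u_2$ is a Lipschitz function composed with $m/2$ inverse branches. Its oscillation is therefore at most $C2^{-m/2}$. It vanishes at one point, so the descendants are close.

\emph{Step 3. The limit exists.}

Let $\omega_l$ be the oscillation of $H$ on $\Omega(l)$. Along the chain, $H$ is a martingale. To bound $\omega_{l+4m}$, we may thus first run each of two chains until $u_2<l+4m+2$. The descendants given by Step 2 each have probability at least $\beta_m=(2N)^{-2m}$. With Step 1, this gives
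\[
 \omega_{l+4m}\le(1-\beta_m)\omega_l+\beta_mCe^{-cm}.
\]
After $m/\beta_m$ iterations, we obtain $\omega_l\le Ce^{-cm}$ for some $l\le e^{Cm}$. Taking $m$ to be a small multiple of $\log R$ shows that $H$ has oscillation at most $CR^{-\kappa}$ on $\{\min_iu_i\ge R\}$. These sets are nested, so the limit $p_+$ exists, with the stated rate.

\emph{Step 4. The value of the limit.}

Let $\Gamma$ be a horizontal curve with uniform density, $s=20$, $r=0$ and all $u_i=R$. For $T_0$, the evolution of $(\theta,s,r,u_3)$ up to the passage of gate $3$ is symmetric under $(\theta,r)\mapsto(-\theta,-r)$. Indeed, $B(r)$ affects only $u_1,u_2$, and only after gate $2$. Except with probability $Ce^{-cR}$, the whole curve $\Gamma_n$ enters the interior of $Z_3^+$ or $Z_3^-$. So each of these two events has probability at least $1/2-Ce^{-cR}$. Their probabilities are lower semicontinuous in $T$, since descendants and weights depend continuously on $T$. Hence $\liminf_{T\to T_0}p_\pm(T)\ge1/2-CR^{-\kappa}$ for every $R$.
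\end{proof}

\subsection{Comparison with the fluid model}

Start at $(v_1,v_2,0)$ and move with velocity $\bar a^{Z_1}$ until the first coordinate vanishes. Continue with $\bar a^{Z_2}$ until the second vanishes, and then with $\bar a^{Z_3^\pm}$ until the third vanishes. Write the end point as $(M_\pm v,0)$ and the elapsed time as $\ell_\pm\cdot v$. The matrices $M_\pm$ and the vectors $\ell_\pm$ have positive entries. For small $\eta$, the matrices $M_\pm$ are as close as we like to the matrices $M^0_\pm$ of Example \ref{ex:fluid}.

We may assume $\kappa<\min\{1/2,\alpha_1\}$. Put $I_i=[i-0.4,i+0.4]$ and $I=\bigcup_iI_i$.

\begin{Prop}\label{prop:cycle}
Let $\Gamma_0\in\cS$ and $v'=v(\Gamma_\tau)$. There is a random sign $J$ such that
\[
 |\bP[J=\pm]-p_\pm|\le C|v|^{-\kappa},\qquad
 \bE\big[\|v'-M_Jv\|+|\tau-\ell_J\cdot v|\big]\le C|v|^{1/2}.
\]
Outside an event of probability $Ce^{-c|v|}$, we have $r_\tau\in I$, and $r_0\in I_i$ implies $r_n\in I_i$ for all $n\le\tau$.
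\end{Prop}

\begin{proof}
Let $J=-$ if the cycle enters $Z_3^-$, and $J=+$ otherwise. By Lemma \ref{lem:lln}, a stay at gate $j$ lasts $u_j/|\bar a_j^Z|$ and sends $u$ to $u+(u_j/|\bar a_j^Z|)\bar a^Z$, with mean errors at most $C\sqrt{u_j}$. The steps outside the zones change $u$ by $O(\nex)$. If there is no stay at gate $j$, then $u_j=O(\nex)$ on arrival. Composing the three linear maps gives the second estimate.

For the other claims we may assume that $|v|$ is large. Suppose that $\nex\le c_1|v|$ with $c_1$ small. This fails with probability at most $Ce^{-c|v|}$. The stay at gate $1$ lasts at least $v_1/2-C\nex$ steps, so $Z_2$ is entered with $u_2\ge c_2|v|$. After a further $\lfloor c_2|v|/4\rfloor$ steps, the chain is still in $Z_2$ and $\min_iu_i\ge c|v|$. The Markov property and Lemma \ref{lem:lane} give the first estimate.

On the same event, $\max\{u_1,u_2\}\ge4$ while $e_0>0$. So the term containing $e_0$ in (\ref{eq:r}) vanishes throughout the cycle. Without this term, $QF_\theta$ maps $\{r\in I_i\}$ strictly into itself. Since $r\in I$ on $Z_2$, the last assertion follows.
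\end{proof}

Call $F:[0,\infty)^3\to[0,\infty)$ \emph{tame} if it is non-decreasing in each variable and $F(tz)\le tF(z)$ for $t\ge1$. Non-negative, non-decreasing concave functions are tame. Put $\overline F(v)=\sum_\pm p_\pm F(M_\pm v,\ell_\pm\cdot v)$.

\begin{Cor}\label{cor:tame}
For every tame $F$ and every $\Gamma_0\in\cS$,
\[
 |\bE[F(v',\tau)]-\overline F(v)|\le C|v|^{-\kappa}\overline F(v),
\]
where $C$ does not depend on $F$. In particular, $\bE[|v'|+\tau]\le C|v|$.
\end{Cor}

\begin{proof}
If each coordinate changes by a relative amount at most $h$, then so does $F$. The three coordinates of $(M_Jv,\ell_J\cdot v)$ are at least $c|v|$, and $F(M_Jv,\ell_J\cdot v)\le C\overline F(v)$. Now apply Proposition \ref{prop:cycle}.
\end{proof}

\subsection{The index}

We need the following special case of Theorems 3 and 4 of \cite{K}.

\begin{Thm}[Kesten]\label{thm:K}
Let $(\mathsf A_n,\mathsf b_n)$ be i.i.d.\ with finitely many values, where $\mathsf A_n$ is a $2\times2$ matrix and $\mathsf b_n$ is a vector, both with positive entries. Assume that:
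\begin{enumerate}
\item[\rm(1)] the top Lyapunov exponent is negative;
\item[\rm(2)] $\bE[(\min_i\sum_j\mathsf A_1(i,j))^a]\ge2^{a/2}$ for some $a>0$;
\item[\rm(3)] the logarithms of the spectral radii of the possible products $\mathsf A_1\cdots\mathsf A_n$, $n\ge1$, generate a dense subgroup of $\bR$.
\end{enumerate}
Then $k(a)=\lim_n\bE[\|\mathsf A_1\cdots\mathsf A_n\|^a]^{1/n}$ equals $1$ at a unique $\alpha>0$. For $Y=\sum_{n\ge1}\mathsf A_1\cdots\mathsf A_{n-1}\mathsf b_n$ and every non-zero $v\in[0,\infty)^2$, the limit of $t^\alpha\bP[Y\cdot v>t]$ as $t\to\infty$ exists in $(0,\infty)$.
\end{Thm}

We let $(\mathsf A_n,\mathsf b_n)$ equal $(M_\pm^{\top},\ell_\pm)$ with probability $p_\pm$.

\begin{Lem}\label{lem:index}
For every $T\in\cU$, Theorem \ref{thm:K} applies, $\alpha\in(\alpha_1,\alpha_2)$, and $k<1$ on $(0,\alpha)$. Moreover, $\sum_\pm p_\pm|M_\pm v|^{\alpha_1}\le(1-c)|v|^{\alpha_1}$, with $c$ independent of $T$.
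\end{Lem}

\begin{proof}
We have $|M^0_+v|=(\rho+O(b))|v|$ and $|M^0_-v|=O(b)|v|$. Also $\rho>2$ and $\frac12\rho^{\alpha_1}<1<\frac12\rho^{\alpha_2}$. Choosing $b$, $\eta$ and $\cU$ small gives the last assertion, conditions (1) and (2), and $k(\alpha_1)<1<k(\alpha_2)$. Since $\log k$ is convex and $k(0)=1$, only (3) remains.

The matrices $M^0_\pm$ are invertible, and they have no common eigenvector. Indeed, $(M^0_+-M^0_-)v=(B_+-b)t_3(1,1)$, so a common eigenvector is parallel to $(1,1)$ or has $t_3=0$. The first case is impossible, because the two coordinates of $M^0_\pm(1,1)$ differ. In the second case $M^0_\pm v$, and hence $v$, is parallel to $(1,0)$, where $t_3\ne0$. Both properties are open, so they hold for $M_\pm$ when $\eta$ is small.

Let $\lambda_1>|\lambda_2|>0$ be the eigenvalues of $M_+$, and put $\vartheta=\lambda_2/\lambda_1$. In an eigenbasis of $M_+$, write $M_-=(m_{ij})$. Then $m_{11}>0$ and $m_{12}m_{21}\ne0$. The spectral radius of $M_+^nM_-$ is $\lambda_1^n\rho_n$, where $\rho_n$ is the leading eigenvalue of
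\[
 \begin{pmatrix}m_{11}&m_{12}\\ \vartheta^nm_{21}&\vartheta^nm_{22}\end{pmatrix}.
\]
We have $\rho_n\to m_{11}$ and $\rho_n\ne m_{11}$. The group in (3) contains every $\log\rho_n$, so it is not discrete.
\end{proof}

Set $\Phi(v)=1-\bE[e^{-Y\cdot v}]$. This function is non-decreasing and concave. Splitting off the first term of $Y$ gives
\begin{align}\label{eq:Phi}
 \Phi(v)=\sum_\pm p_\pm\big[1-e^{-\ell_\pm\cdot v}(1-\Phi(M_\pm v))\big].
\end{align}
By Theorem \ref{thm:K} and Karamata's theorem,
\begin{align}\label{eq:W}
 t^\alpha\Phi(v/t)\to W(v)\asymp|v|^\alpha\quad\text{as $t\to\infty$},\qquad\Phi(v)\le C|v|^\alpha .
\end{align}
The limit $W$ is non-decreasing, concave and homogeneous of degree $\alpha$, and the convergence is locally uniform on $(0,\infty)^2$. As $\alpha<1$, (\ref{eq:Phi}) gives $\overline W=W$.

\section{Ergodicity of the cycles}\label{sec:erg}

Let $0=\tau_0<\tau_1<\cdots$ be the ends of successive cycles, with independent thresholds, and let $\Lambda_k=\Gamma_{\tau_k}$. Write $P$ for the transition operator of this chain on $\cS$. It preserves bounded continuous functions. Indeed, descendants, weights and stopping probabilities are continuous, and $\bE[\tau]\le C|v|$.

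We repeatedly use the martingale strong law: if martingale differences are bounded in $L^p$ for some $p>1$, their averages tend to $0$ almost surely.

For $0<a<\alpha$, put $W_a(v)=\sum_{n\ge0}\bE[|\mathsf A_n^\top\cdots\mathsf A_1^\top v|^a]$. This is a tame function with $W_a\asymp|v|^a$ and $\overline W_a=W_a-|v|^a$. By Corollary \ref{cor:tame},
\begin{align}\label{eq:lyap}
 PW_a\le W_a-|v|^a+C|v|^{a-\kappa}\le(1-c)W_a+C .
\end{align}
So $\sup_k\bE[|v(\Lambda_k)|^a]<\infty$ for every initial pair. Put
\[
 \alpha'=\alpha-\kappa,\qquad V=|v|^{\alpha'}+|v|^\alpha1_{\{r\notin I\}}.
\]
The last assertion of Proposition \ref{prop:cycle} and H\"older's inequality give $P(|v|^a1_{\{r\notin I\}})\le C$ for each $a<1$. Therefore
\begin{align}\label{eq:UI}
 \sup_k\bE[V(\Lambda_k)^p]<\infty\quad\text{for some $p>1$}.
\end{align}

\begin{Prop}\label{prop:erg}
The chain $(\Lambda_k)$ has a unique stationary probability $\pi$. For every initial pair and every bounded continuous $f$, we have $k^{-1}\sum_{l<k}f(\Lambda_l)\to\pi(f)$ almost surely.
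\end{Prop}

\begin{proof}
By Lemma \ref{lem:index} and Corollary \ref{cor:tame}, $P|v|^{\alpha_1}\le(1-c)|v|^{\alpha_1}+C$, with constants independent of $T$. The martingale strong law gives
\begin{align}\label{eq:tight}
 \limsup_{k\to\infty}k^{-1}\sum_{l<k}|v(\Lambda_l)|^{\alpha_1}\le C\quad\text{a.s.},
\end{align}
again with $C$ independent of $T$. So the empirical measures are almost surely tight. The strong law for $f(\Lambda_{l+1})-Pf(\Lambda_l)$ shows that their limit points are stationary, as in \cite{Br}. It remains to prove uniqueness.

Consider the pairs with position within $\delta$ of $z_*$. By Lemma \ref{lem:comp}, the map $\Gamma\mapsto\Gamma^0$ sends this set into itself and contracts $D+cD_*$ for small $c$. Let $\Gamma_*$ be its fixed point. By Lemma \ref{lem:access}, every pair in $\cS$ has descendants arbitrarily close to $\Gamma_*$.

Start the chain at $\Gamma_*$. Call the step $n$ a \emph{collapse} if $z_n$ is within $\delta$ of $z_*$ and the next digit is $0$. Set $L_n=\eps_T$ at a collapse, $L_n=1+\|x(\Gamma_n)\|$ in a zone, and $L_n=C$ otherwise. By Lemma \ref{lem:comp}, a second chain fed the same digits satisfies $D_{n+1}\le L_nD_n$ as long as $D_n\le\delta$.

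By (\ref{eq:sumx}), the sum of $\log L_n$ over the steps of a cycle which are not collapses is at most $C(\nex+1)$. The long-run average of this bound is at most $C$. By (\ref{eq:tight}), Lemma \ref{lem:access} and the strong law, the cycles containing a collapse have lower frequency at least $c$. Both constants are independent of $T$. We shrink $\cU$ so that $C+c\log\eps_T<0$.

Then $\prod_{l<n}L_l$ almost surely decays exponentially in the number of completed cycles. The lengths of the cycles grow subexponentially, by the Borel--Cantelli lemma, since their moments of order $\alpha_1$ are bounded. So $\sum_n\prod_{l<n}L_l<\infty$ almost surely. Choose $K$ such that the closed set of digit sequences
\[
 E=\Big\{\sum_{n\ge0}\prod_{l<n}L_l\le K\Big\}
\]
has positive probability.

Let $D(\Gamma_*,\tilde\Gamma)\le\delta/K$. For digit sequences in $E$ we have $\sum_nD_n\le\delta$. By Lemma \ref{lem:comp}(a), the sums of $D_*$ and of $|\log(p_j/\tilde p_j)|$ are then uniformly bounded. So the digit laws of $\Gamma_*$ and $\tilde\Gamma$ are equivalent on $E$. Use the same thresholds for both chains. Since $\sum_nD_n<\infty$, the Borel--Cantelli lemma shows that all but finitely many of their cycles end at the same times. Hence, almost surely on $E$, their empirical measures have the same limit points.

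Let $\pi$ be any ergodic stationary probability. For $\pi$-almost every initial pair, the empirical measures converge to $\pi$ almost surely. The same is then true for its descendants, and one of these can serve as $\tilde\Gamma$. So the empirical measures of the chain started at $\Gamma_*$ converge to $\pi$ almost surely on $E$. As $E$ does not depend on $\pi$, there is only one such $\pi$.
\end{proof}

By uniqueness, $\pi$ is $\iota$-invariant. By (\ref{eq:UI}) and lower semicontinuity, $\pi(V)<\infty$. Corollary \ref{cor:tame} gives $|PW-W|\le C|v|^{\alpha'}$, so we may define
\[
 c_*=\pi(PW-W).
\]

\begin{Lem}\label{lem:pos}
We have $c_*>0$ and $\bE_\pi[\tau]=\infty$.
\end{Lem}

\begin{proof}
Let $f=W-KW_{\alpha'}$. By (\ref{eq:lyap}),
\[
 Pf-f\ge-C|v|^{\alpha'}+K\big(|v|^{\alpha'}-C|v|^{\alpha'-\kappa}\big).
\]
There is an $L$ such that the right-hand side is positive on $\{|v|\ge L\}$ for all large $K$. Take $K$ so large that also $f\le0$ on $\{|v|\le L\}$. Then $Pf^+\ge f^+$ everywhere, with strict inequality where $f>0$. This set has positive $\pi$-measure, by Lemma \ref{lem:access}. The function $W-f^+=\min\{W,KW_{\alpha'}\}$ is $\pi$-integrable, so $c_*=\pi(Pf^+-f^+)>0$.

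If $W$ were integrable, we would have $c_*=0$. Hence $\pi(|v|)=\infty$, and Proposition \ref{prop:cycle} gives $\bE_\pi[\tau]=\infty$.
\end{proof}

\section{Proof of the limit theorem}\label{sec:pf}

Choose a continuous partition of unity $\phi_1,\dots,\phi_d$ on $\bR/d\bZ$, permuted by $\iota$, with $\phi_i=1$ on $[i-0.45,i+0.45]$. For real $\sigma\ge0$, let
\[
 \tilde S_i(\sigma)=\int_0^\sigma\phi_i(r_{\lfloor\sigma'\rfloor})\,d\sigma',\qquad K(\sigma)=\max\{k\;;\;\tau_k\le\sigma\}.
\]

\begin{Prop}\label{prop:lap}
Let $\Gamma_0\in\cS$, $q\in(0,\infty)^d$ and $\lambda>0$. As $t\to\infty$,
\[
 \int_0^\infty\bE\Big[\exp\Big(-\frac{q\cdot\tilde S(ut)}t-\frac{\lambda K(ut)}{t^\alpha}\Big)\Big]du
 \to\frac{d^{-1}\sum_iq_i^{\alpha-1}}{\lambda/c_*+d^{-1}\sum_iq_i^\alpha}.
\]
\end{Prop}

\begin{proof}
Put $\cE(\sigma)=\exp(-q\cdot\tilde S(\sigma)/t)$ and $\vartheta=\exp(-\lambda t^{-\alpha})$. For $h\in(0,\infty)^d$, define a reward and a corrector by
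\[
 R_k=\frac1t\sum_ih_iq_i\int_{\tau_k}^{\tau_{k+1}}\cE\,d\tilde S_i,\qquad
 \Psi_t=\sum_ih_i\phi_i(r)\Phi(q_iv/t),
\]
and set
\[
 \Delta_t(\Gamma)=t^\alpha\big(\bE_\Gamma[R_0+\cE(\tau)\Psi_t(\Gamma_\tau)]-\Psi_t(\Gamma)\big).
\]

We first show that $|\Delta_t|\le CV$, uniformly in $t$. We have $R_0\le C\min\{1,\tau/t\}$. By (\ref{eq:W}), the variable inside the expectation is therefore at most $Ct^{-\alpha}(\tau+|v'|)^\alpha$. This settles the case $r\notin I$. If $r\in I_i$, then outside an event of probability $Ce^{-c|v|}$ the variable equals $h_iF(v',\tau)$, where
\[
 F(v',\tau)=1-e^{-q_i\tau/t}(1-\Phi(q_iv'/t))=1-\bE[e^{-q_i(\tau+Y\cdot v')/t}],
\]
the last expectation being over $Y$. By H\"older's inequality, the exceptional event contributes at most $C$ to $\Delta_t$. The function $F$ is tame, and $\overline F(v)=\Phi(q_iv/t)$ by (\ref{eq:Phi}). Corollary \ref{cor:tame} now gives $|\Delta_t|\le C|v|^{\alpha'}$.

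Since $\alpha<1$ and $\bE[|v'|+\tau]\le C|v|$, it follows from (\ref{eq:W}) that
\[
 \Delta_t\to\Delta:=\sum_ih_iq_i^\alpha\big(P(\phi_iW)-\phi_iW\big)
\]
uniformly on compact sets, and that $\Delta$ is continuous. By symmetry,
\[
 \pi(\Delta)=c_*d^{-1}\sum_ih_iq_i^\alpha .
\]

Let $G_t=t^{-\alpha}\sum_{k\ge0}\vartheta^k\bE[\cE(\tau_k)]$, which stays bounded as $t\to\infty$. We claim that
\begin{align}\label{eq:avg}
 t^{-\alpha}\sum_{k\ge0}\vartheta^k\bE[\cE(\tau_k)\Delta_t(\Lambda_k)]=\pi(\Delta)G_t+o(1).
\end{align}
By (\ref{eq:UI}), we may replace $\Delta_t$ by $\Delta$, and then by a bounded continuous truncation $f$, with arbitrarily small error. The weights $w_k=\vartheta^k\cE(\tau_k)$ decrease from $1$. For each $\epsilon>0$, summation by parts and Proposition \ref{prop:erg} give
\[
 \Big|\sum_kw_k\big(f(\Lambda_k)-\pi(f)\big)\Big|\le\epsilon\sum_kw_k+C_\epsilon,
\]
where $C_\epsilon$ is a finite random variable which does not depend on $t$. Bounded convergence now gives (\ref{eq:avg}).

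By the Markov property, the left-hand side of (\ref{eq:avg}) equals
\[
 \sum_{k\ge0}\vartheta^k\bE[R_k]-\Psi_t(\Gamma_0)
 +(\vartheta^{-1}-1)\sum_{k\ge1}\vartheta^k\bE[\cE(\tau_k)\Psi_t(\Lambda_k)].
\]
The last two terms tend to $0$, because $\Psi_t\le C(|v|/t)^{\alpha_1}$. Hence
\begin{align}\label{eq:key}
 \sum_{k\ge0}\vartheta^k\bE[R_k]=G_t\,c_*d^{-1}\sum_ih_iq_i^\alpha+o(1).
\end{align}
First take $h_i=1$. Then $R_k=\cE(\tau_k)-\cE(\tau_{k+1})$, and the left-hand side of (\ref{eq:key}) is $1-\lambda G_t+o(1)$. So
\[
 G_t\to\Big(\lambda+c_*d^{-1}\sum_iq_i^\alpha\Big)^{-1}.
\]
Next take $h_i=1/q_i$. Then the left-hand side of (\ref{eq:key}) is the integral in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
 \mu=c_*^{-1}\,\bE_\pi\Big[\sum_{n<\tau}\Gamma_n\Big].
\]
It is $T$-invariant, because $\bE[\Gamma_{n+1}\,|\,\cF_n]=T_*\Gamma_n$ and $\pi$ is stationary. It is infinite by Lemma \ref{lem:pos}. During a cycle, $\Gamma_n$ meets a given compact subset of $X$ at most $\nex+C$ times, since the loads move linearly in the zones. So $\mu$ is a Radon measure.

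Start from any interior pair, and count cycles from the first entrance to $\cS$. Let $\varphi\in C_c(X)$ be Lipschitz. The sum of $\int\varphi\,d\Gamma_n$ over a cycle is $O(\nex+1)$, and its mean is a bounded continuous function of the initial pair. Proposition \ref{prop:erg} and the strong law give
\[
 k^{-1}\sum_{n<\tau_k}\int\varphi\,d\Gamma_n\to c_*\mu(\varphi)\quad\text{a.s.}
\]
Let $1_n$ be the indicator that $\Gamma_n$ meets the support of $\varphi$. For each $m$,
\[
 \varphi\circ T^n-\int\varphi\,d\Gamma_n
 =\sum_{j=1}^m\big(\bE[\varphi\circ T^n|\cF_{n+j}]-\bE[\varphi\circ T^n|\cF_{n+j-1}]\big)+O(2^{-m})1_n .
\]
For fixed $j$, the summands are martingale differences bounded by $C1_n$. Also $\sum_{n<\tau_k}1_n=O(k)$. So their sum over $n<\tau_k$ is $o(k)$ almost surely. Let $m\to\infty$, and use monotonicity for non-negative $\varphi$ to interpolate between the $\tau_k$. After approximation, we obtain almost surely
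\begin{align}\label{eq:ratio}
 S_n\varphi/K(n)\to c_*\mu(\varphi)\quad\text{for all }\varphi\in C_c(X).
\end{align}

The horizontal curves with uniform density are standard pairs and foliate $X$. So (\ref{eq:ratio}) implies (i). Since $\mu$ is a mixture of standard pairs, the limits in (i) also hold $\mu$-almost everywhere, and $S_n\psi\to\infty$ there whenever $\psi\ge0$ and $\mu(\psi)>0$. Hence $\mu$ is conservative. The limits in Hopf's ratio theorem are constant for a dense set of $\varphi\in L^1(\mu)$, so $\mu$ is ergodic.

For (ii), let $\Gamma_0\in\cS$. In Proposition \ref{prop:lap}, put $q_i=q_0+\lambda_i$ with $q_0>0$ and $\lambda_i\ge0$. Since $\sum_i\tilde S_i(\sigma)=\sigma$, the integral is the Laplace transform at $q_0$ of the non-increasing function
\[
 u\mapsto\bE\Big[\exp\Big(-\sum_i\lambda_i\tilde S_i(ut)/t-\lambda K(ut)/t^\alpha\Big)\Big].
\]
For non-increasing functions, convergence of the Laplace transforms implies convergence at the continuity points of the limit \cite[Lemma 3.2]{SY}. Comparing with (\ref{eq:BPY}) and taking $u=1$, we find that
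\[
 \big(\tilde S(n)/n,\ K(n)/n^\alpha\big)\to\big(\zeta,\ c_*^{-1}|\xi|^{-\alpha}\big)\quad\text{in distribution}.
\]
The increments of $S_n$ and $\tilde S(n)$ agree in the zones. So almost surely $\|S_n-\tilde S(n)\|=O(K(n)+1)$, which is $o(n)$ in probability. Together with (\ref{eq:ratio}), this proves the convergence in (ii) under $\Gamma_0$.

By Lemma \ref{lem:itin}, the convergence then holds under every interior pair. In particular, it holds on each horizontal curve conditionally on any finite word of digits. Densities depending on finitely many digits are dense in $L^1$, so it holds for every absolutely continuous probability on such a curve. Fubini's theorem gives (ii).

Finally, the same argument shows that $n^{-1}S_n(\phi_1\circ r)\Longrightarrow\zeta_1$. Suppose that the empirical measures converged on a set of positive Lebesgue measure. Then this set would have subsets of positive measure on which the limit of $n^{-1}S_n(\phi_1\circ r)$ lies in an arbitrarily short interval. This is impossible for $d\ge2$, because $\zeta_1$ is not constant. This proves (iii).
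\end{proof}

\end{document}
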